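\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[left=3cm, top=3.5cm, bottom=3.5cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\bD}{\bar{\Delta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[1]

\begin{document}

\title[Frobenius manifolds underlying the Dirichlet problem]
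{Infinite-dimensional Frobenius Manifolds Underlying the Dirichlet Problem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a closed Riemannian manifold or a Euclidean space, of any dimension. We show that the domains bounded by graphs in $N\times\R$ form an infinite-dimensional Frobenius manifold, which has an Euler vector field in the Euclidean case. Its flat coordinates are given by harmonic measure, and the Hessian of its potential by the Dirichlet--Neumann operator. Its principal hierarchy is an integrable system of Whitham type in $\dim N+1$ space variables, which for $N=\R$ extends the dispersionless Kadomtsev--Petviashvili hierarchy. For closed $N$ the flat coordinates are global, the Frobenius manifold determines $N$ up to isometry, and the Cauchy problem with monotone data is solved locally in time by a hodograph formula.
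\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Frobenius manifolds are Dubrovin's geometric form of the WDVV equations \cite{Du96}. Consider a manifold with a metric $\eta$, whose tangent spaces carry a commutative associative product $\circ$ with unity $e$, such that $c(X,Y,Z):=\eta(X\circ Y,Z)$ is symmetric. Denoting the Levi-Civita connection by $\D$, the axioms are:
\begin{itemize}
\item[(FM1)] $\D$ is flat and $\D e=0$;
\item[(FM2)] the $4$-tensor $\D c$ is symmetric;
\item[(FM3)] there is an Euler vector field $E$, that is, $\D\D E=0$, $\mathrm{Lie}_E\circ=\circ$ and $\mathrm{Lie}_E\eta=(2-d)\eta$ for a constant $d$ called the charge.
\end{itemize}
The first two axioms give a solution of the WDVV equations and a family of commuting Hamiltonian flows on the loop space, the principal hierarchy. The third gives a second Hamiltonian structure. We shall speak of a Frobenius manifold when (FM1) and (FM2) hold, and mention the Euler vector field separately.

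A Frobenius manifold of finite dimension gives $1+1$ integrable systems. Carlet, Dubrovin and Mertens \cite{CDM} reached $2+1$ systems by constructing an infinite-dimensional one for the dispersionless 2D Toda hierarchy. Their method was extended in \cite{WX,WZ}, and by Ma, Wu and Zuo \cite{MWZ,MWZ2} to Krichever's universal Whitham hierarchy \cite{Kr} of genus zero; principal hierarchies were found in \cite{CM,Ma,MWZ2}. For the dispersionless Kadomtsev--Petviashvili (KP) hierarchy there are different constructions by Raimondo \cite{Ra} and Szablikowski \cite{Sz}, and it was asked in \cite{MWZ} how to obtain one along the lines of \cite{CDM}. All these examples rest on splitting a function of one variable into its positive and negative parts, and the associated hierarchies are $2+1$ dimensional.

The same hierarchies govern the Dirichlet problem in the plane. Following Richardson's conservation laws for Hele-Shaw flow \cite{Ri}, it was shown in \cite{MiWZ,MaWZ,KMZ} that the variation of a planar domain is described by the dispersionless Toda and Whitham hierarchies, and in \cite{BMRWZ} that the corresponding tau function satisfies associativity equations. The integrability condition is the symmetry of Hadamard's variational formula, which goes back to L\'evy \cite{Le}. This symmetry, and the resulting commutativity of Hele-Shaw flows \cite{VE}, are not special to the plane. The Lax and Hirota equations of these works, however, come from conformal mappings and Riemann surfaces.

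It is thus natural to ask whether the link between Frobenius manifolds and integrable systems ends at $2+1$, and whether the integrable structure of the Dirichlet problem ends at the plane. The aim of this paper is to show that both continue to every dimension. We replace the splitting into positive and negative parts by the Dirichlet--Neumann operator. The flat metric then comes from Hadamard's formula combined with translation invariance, that is, from an identity of Rellich type \cite{Re}.

\subsection{Main results}\label{sec-main}
Let $N$ be either a connected closed Riemannian manifold of dimension $n\ge1$ or the Euclidean space $\R^n$. Points of $N\times\R$ are written $(s,y)$. We use $\nabla,\dv,\Delta$ on $N$ and $\bn,\bD$ on $N\times\R$. A prime means $\p/\p y$, and $\int$ means the integral over $N$ with respect to its volume element $ds$.

For closed $N$ let $\A=\A_0=C^\infty(N)$ and $\tr f=\int f$. For $N=\R^n$ put $\delta=n+\frac12$, $\langle s\rangle=(1+|s|^2)^{1/2}$, and
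\[
\A_0=\{f\in C^\infty(\R^n)\mid \p^\alpha f=O(\langle s\rangle^{-\delta-|\alpha|})\hbox{ for all }\alpha\},\qquad \A=\R\oplus\A_0,
\]
with $\tr f=\int(f-f(\infty))$. In both cases $\A$ is a Fr\'echet algebra with unity. Let $\M_N$ be the Fr\'echet manifold of all $u\in\A$, where $u$ stands for the domain
\[
D=\{(s,y)\mid y<u(s)\}\quad\hbox{with boundary}\quad \Gamma=\{y=u(s)\}.
\]
For $f\in\A$ let $\Hh f$ be the bounded harmonic function on $D$ with the value $f(s)$ at $(s,u(s))$. The Dirichlet--Neumann operator $G=G(u)$ is
\[
Gf=\nu\cdot\bn\Hh f\big|_\Gamma,\qquad \nu=(-\nabla u,1).
\]
We put
\begin{equation}\label{muW}
\mu=1-G(u)u,\qquad W=\frac{\mu^2}{1+|\nabla u|^2}.
\end{equation}
The function $\mu$ is positive, and $\mu\,ds$ is the vertical projection of the harmonic measure of $D$ seen from infinity, up to normalization. On $T_u\M_N=\A$ define
\begin{equation}\label{struct}
\xi\circ\zeta=\xi\zeta,\qquad e=1,\qquad \eta(\xi,\zeta)=\tr(W\xi\zeta).
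\end{equation}
The product is pointwise, so the values $u(s)$, $s\in N$, are canonical coordinates. Calculus on $\M_N$ is understood as in \cite{Ha}, $\p_\xi$ is the derivative in the direction $\xi$, and a metric is called nondegenerate if it has zero kernel.

\begin{Mthm}\label{main1}
For every $N$, the data \eqref{struct} make $\M_N$ a Frobenius manifold. Moreover:
\begin{itemize}
\item[(i)] the density $\mu$ determines $u$ up to an additive constant, and for $f\in C_c^\infty(N)$ the functions $\int f\mu$ have parallel gradients $X_f$, with
\[
\eta(X_f,X_g)=\int\nabla f\cdot\nabla g;
\]
\item[(ii)] the structure constants are derivatives of the Dirichlet--Neumann operator,
\[
c(X_f,X_g,\xi)=\p_\xi\int\big(u\,\nabla f\cdot\nabla g-f\,G(u)g\big);
\]
\item[(iii)] for $N=\R^n$, the field $E=u-s\cdot\nabla u$ is an Euler vector field, of charge $d=-n$.
\end{itemize}
\end{Mthm}

For closed $N$, of volume $|N|$, define $t\in\R$ and $\tau\in C^\infty(N)$ by
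\begin{equation}\label{ttau}
t=\frac1{|N|}\int u\mu,\qquad 1+\Delta\tau=\mu,\qquad \int\tau=0.
\end{equation}

\begin{Mthm}\label{main2}
Let $N$ be closed.
\begin{itemize}
\item[(i)] The map $u\mapsto(t,\tau)$ is a diffeomorphism of $\M_N$ onto the convex set
\[
\R\times\Big\{\tau\in C^\infty(N)\ \Big|\ \int\tau=0,\ 1+\Delta\tau>0\Big\},
\]
and in these coordinates $\eta=|N|\,dt^2+\int|\nabla d\tau|^2$.
\item[(ii)] The potential is
\begin{equation}\label{F}
F=-\frac12\int\Big(\frac{u^3}{6}-\frac{t u^2}{2}+\tau u\Big)\mu,
\end{equation}
and its Hessian with respect to $\tau$ is the operator $-G(u)-\dv(u\nabla\,\cdot\,)$.
\item[(iii)] For closed $N$ and $\tilde N$, the Frobenius manifolds $\M_N$ and $\M_{\tilde N}$ are isomorphic if and only if $N$ and $\tilde N$ are isometric.
\end{itemize}
\end{Mthm}

We turn to the hierarchy. Let $\T$ be the space of smooth functions $p(y)+h_0(s,y)$ on $N\times\R$ such that the support of $h_0$ meets every slab $\{|y|\le R\}$ in a compact set. For closed $N$ this is $C^\infty(N\times\R)$. When $h\in\T$ is used as a function on $N$, it means $h(s,u(s))\in\A$. Put
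\begin{equation}\label{phiX}
\phi_h=h-\Hh h,\qquad \phi=y-\Hh u,\qquad X_h=\frac{\phi_h'}{\phi'}\bigg|_\Gamma,
\end{equation}
\begin{equation}\label{thOm}
\theta_h=\tr(h\mu),\qquad \Omega_{h,k}=\tr\Big(\int_0^{u}\bn h\cdot\bn k\,dy-h\,Gk\Big).
\end{equation}
Thus $\phi_h$ vanishes on $\Gamma$ and has ``principal part'' $h$, like the imaginary part of a normalized abelian integral in \cite{Kr}. Let $u$ depend on a further variable $x$, and consider the flows
\begin{equation}\label{hier}
\frac{\p u}{\p T_h}=X_h\,\frac{\p u}{\p x},\qquad h\in\T.
\end{equation}
These are evolution equations in the $n+1$ space variables $(x,s)$, local in $x$ and nonlocal in $s$. For $h=f(s)$, for example,
\[
\frac{\p u}{\p T_f}=-\frac{G(u)f+\nabla u\cdot\nabla f}{1-G(u)u}\,\frac{\p u}{\p x}.
\]
Finally, let $\mathfrak k$ be the space of vector fields $\K=(a+\kappa y)\p_y+Z$ on $N\times\R$, where $a,\kappa\in\R$ and $Z$ is a vector field on $N$ of the following kind. For closed $N$ we require that $\kappa=0$ and $Z$ be a Killing field. For $N=\R^n$ we require that $Z-\kappa\,s\cdot\nabla$ be a Killing field. Each $\K$ moves graphs, and so induces the vector field $K=a+\kappa u-Zu$ on $\M_N$.

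\begin{Mthm}\label{main3}
Let $N$ be closed or Euclidean.
\begin{itemize}
\item[(i)] The flows \eqref{hier} commute, and those with $h=f(s)y^p/p!$ and $h=y^{p+1}/(p+1)!$, $p\ge0$, form the principal hierarchy of $\M_N$. They are equivalent to the Whitham equations $\p_{T_h}\phi=\p_x\phi_h$, and they imply
\[
\p_{T_h}\phi_k=\p_{T_k}\phi_h,\qquad \p_{T_h}\theta_k=\p_{T_k}\theta_h=\p_x\Omega_{h,k}.
\]
\item[(ii)] The contravariant metrics $K\circ\eta^{-1}$, $\K\in\mathfrak k$, form a flat pencil. For each Killing field $Z$ of $N$, all the flows \eqref{hier} are Hamiltonian with respect to the metric given by $\p_y+Z$.
\item[(iii)] Let $N=\R$ and let $u$ be of Schwartz class. The flows \eqref{hier} are then defined also for $h=\im(s+\mathrm iy)^k$, $k\ge1$. They are equivalent to the dispersionless KP hierarchy for the conformal map $\ld(z)=z+O(z^{-1})$ from the lower half-plane onto $D$.
\end{itemize}
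\end{Mthm}

So the hierarchy has $n+1$ compatible Hamiltonian structures when $N$ is a flat torus. For $N=\R^n$ the pencil contains the intersection form $E\circ\eta^{-1}$. The last theorem shows that the equations can actually be integrated.

\begin{Mthm}\label{main4}
Let $N$ be closed, let $h_1,\dots,h_m\in\T$, and let $u^0(x,s)$ be smooth on $[x_0,x_1]\times N$ with $\p_xu^0>0$. There is a function $k\in\T$, given by the quadrature \eqref{kdef}, such that for small $T=(T_1,\dots,T_m)$ the equation
\begin{equation}\label{hodo}
X_\psi(u)=0,\qquad \psi=k-xy-\sum_{j=1}^m T_jh_j,
\end{equation}
has a unique solution $u(x,T)$ near $u^0(x)$. It is a smooth solution of the flows of $h_1,\dots,h_m$ with initial value $u^0$, and any other such solution agrees with it near $(x_0,x_1)\times\{0\}$. With $h_0=y$ and $T_0=x$, the function $\mathcal F=\frac12\Omega_{\psi,\psi}$ is the logarithm of a tau function: $\p_{T_i}\p_{T_j}\mathcal F=\Omega_{h_i,h_j}$.
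\end{Mthm}

\subsection{Organization}
Section 2 constructs the Frobenius structure and proves Main Theorem 1. Section 3 treats the global flat coordinates and the potential (Main Theorem 2). Section 4 is about the hierarchy (Main Theorems 3 and 4). Some remarks and questions are collected in Section 5.

\section{The infinite-dimensional Frobenius manifold structure on $\M_N$}

\subsection{Harmonic extensions}
We use the abbreviations
\[
q=1+|\nabla u|^2,\qquad b_h=\phi_h'|_\Gamma,\qquad b=\phi'|_\Gamma.
\]
Since $\phi_h$ vanishes on $\Gamma$, we have there
\begin{equation}\label{bh}
\bn\phi_h=b_h\nu,\qquad qb_h=\nu\cdot\bn h-Gh.
\end{equation}
In particular $\mu=qb$, $W=qb^2$ and $X_h=b_h/b$. The function $h=y$ gives $X_y=e$.

\begin{lem}\label{lem-ell}
The following statements hold.
\begin{itemize}
\item[(a)] The function $\Hh f$ is smooth up to $\Gamma$ and has a limit at infinity. Its gradient is $O(e^{\ep y})$ with some $\ep>0$ for closed $N$, and $O(\rho^{-\delta})$ with $\rho=1+|s|+|y|$ for $N=\R^n$. In a smooth family of pairs $(u,f)$ it depends smoothly on the parameters, and its derivatives with respect to them are bounded harmonic functions obeying the same estimates, locally uniformly.
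\item[(b)] The map $(u,f)\mapsto G(u)f$ is smooth from $\A\times\A$ to $\A_0$. For closed $N$ it is also smooth between the H\"older spaces $C^r\times C^r\to C^{r-1}$, for every non-integer $r>2$.
\item[(c)] One has $\int f\,Gg=\int_D\bn\Hh f\cdot\bn\Hh g$. Hence $G$ is symmetric and $\int Gg=0$.
\item[(d)] The functions $b,\mu,W$ are positive and invertible in $\A$. For closed $N$, the limit of $\Hh f$ at infinity is $|N|^{-1}\int f\mu$.
\end{itemize}
\end{lem}

\begin{proof}
This is standard elliptic theory; we give the argument because of the weights. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, and let $R$ be large. For closed $N$, pull the Dirichlet problem back to $\{y\le0\}$ by $(s,y)\mapsto(s,y+\chi(y/R)u(s))$. We work in $\R\oplus e^{\ep y}C^r$, with $\ep^2$ smaller than the first positive eigenvalue of $-\Delta$. For $N=\R^n$, first subtract from $u$ and $f$ their values at infinity, and use $\chi(y/(R\langle s\rangle))$ in place of $\chi(y/R)$. Here we work in the weighted $C^r$ space of functions that are $O(\rho^{1-\delta})$, each derivative gaining a factor $\rho^{-1}$.

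For $u=0$ the inhomogeneous Dirichlet problem is uniquely solvable in these spaces. For closed $N$ this follows by separation of variables and the Schauder estimates. For $N=\R^n$ it follows from the Schauder estimates and the barrier $|(s,y-1)|^{1-\delta}g$. Here $g$ is the function on the lower unit hemisphere such that
\[
\big(\Delta_{S^n}+(\delta-1)(\delta-n)\big)g=-1,\qquad g=1\hbox{ on the equator}.
\]
It is positive because $(\delta-1)(\delta-n)$ is smaller than $n$, the first Dirichlet eigenvalue of the hemisphere.

For general $u$ the pulled-back operator depends smoothly on $u$, and its difference from $\bD$ decays at infinity in the weighted sense. Hence it obeys an a priori estimate with a compact error term. It is injective by the maximum principle, and it has index zero by deformation of $u$ to $0$. So it is invertible, and the inverse depends smoothly on $u$. This gives (a) and (b).

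Part (c) is Green's formula. There is no contribution from infinity, in the Euclidean case because $\delta>n$. By the maximum principle $\phi<0$ in $D$, so $b>0$ by Hopf's lemma. Moreover $b-1\in\A_0$, so $b$ is invertible. The last assertion is Green's formula for $\phi$ and $\Hh f$ on $D\cap\{y>-R\}$, with $R\to\infty$.
\end{proof}

\subsection{The variational formulae}
The next lemma is a form of Hadamard's formula; compare the shape derivative of $G$ in \cite{La}.

\begin{lem}\label{lem-had}
For $h,k\in\T$ and $\xi\in\A$ we have, the first derivative being taken at a fixed point of $D$,
\begin{align}
\p_\xi\phi_h&=-\Hh(b_h\xi),\label{dphi}\\
\p_\xi\Omega_{h,k}&=c(X_h,X_k,\xi),\label{dOm}\\
\p_\xi\theta_h&=\eta(X_h,\xi).\label{dth}
\end{align}
\end{lem}

\begin{proof}
The function $\p_\xi\phi_h$ is bounded and harmonic. Its boundary value is found by differentiating $\phi_h(s,u(s))=0$, and this gives \eqref{dphi}. Equivalently, $\p_\xi\Hh h=\Hh(b_h\xi)$. By Lemma~\ref{lem-ell}(c),
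\[
\p_\xi\int h\,Gk=\int\xi\,\big(\bn\Hh h\cdot\bn\Hh k+b_h\,Gk+b_k\,Gh\big),
\]
where the first term comes from the motion of the boundary. On $\Gamma$ we have $\bn h=\bn\Hh h+b_h\nu$, so the bracket equals $\bn h\cdot\bn k-qb_hb_k$. Therefore $\p_\xi\Omega_{h,k}=\tr(qb_hb_k\xi)$, which is \eqref{dOm}. Since $\Omega_{h,y}=\theta_h-\tr h(\cdot,0)$, the equality \eqref{dth} is a special case.
\end{proof}

\begin{lem}\label{lem-rel}
For $h,k\in\T$,
\begin{equation}\label{rel}
\eta(X_h,X_k)=\Omega_{h',k}+\Omega_{h,k'}+\tr\big((\bn h\cdot\bn k)|_{y=0}\big).
\end{equation}
In particular, for $f,g\in C_c^\infty(N)$,
\begin{equation}\label{etaflat}
\eta(X_f,X_g)=\int\nabla f\cdot\nabla g,\qquad \eta(X_f,e)=0,\qquad \eta(e,e)=\tr1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dOm} the left hand side of \eqref{rel} is $\p_e\Omega_{h,k}$. The operator $G(u)$ is unchanged when a constant is added to $u$. Hence, directly from \eqref{thOm},
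\[
\p_e\Omega_{h,k}=\tr\big((\bn h\cdot\bn k)|_\Gamma-h'\,Gk-h\,Gk'\big),
\]
and this is the right hand side.
\end{proof}

\subsection{The connection and the symmetric 3-tensor}
Write $S\xi=\p_\xi W$. By \eqref{dth} with $h=y$ we have $\p_\xi\theta_y=\tr(W\xi)$, so $S$ is a Hessian. Also $W$ is unchanged when a constant is added to $u$. Thus
\begin{equation}\label{Ssym}
\tr(\zeta\,S\xi)=\tr(\xi\,S\zeta),\qquad S1=0.
\end{equation}

\begin{prop}\label{prop-LC}
The metric $\eta$ is nondegenerate and has the Levi-Civita connection
\begin{equation}\label{LC}
\D_\xi\zeta=\p_\xi\zeta+\frac{\zeta\,S\xi+\xi\,S\zeta-S(\xi\zeta)}{2W}.
\end{equation}
Moreover $\D e=0$, and the tensor $\D c$ is symmetric.
\end{prop}

\begin{proof}
A vector orthogonal to $C_c^\infty(N)$ is zero, so $\eta$ is nondegenerate. By \eqref{Ssym}, the equality \eqref{LC} is Koszul's formula, and it gives $\D e=0$. Substituting \eqref{LC} into the derivative of $c(\xi_1,\xi_2,\xi_3)=\tr(W\xi_1\xi_2\xi_3)$, we find
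\begin{align*}
2(\D_{\xi_4}c)(\xi_1,\xi_2,\xi_3)={}&\tr\big(\xi_2\xi_3S(\xi_1\xi_4)+\xi_1\xi_3S(\xi_2\xi_4)+\xi_1\xi_2S(\xi_3\xi_4)\big)\\
&-\sum_{i=1}^4\tr\Big((S\xi_i)\prod_{j\ne i}\xi_j\Big).
\end{align*}
By \eqref{Ssym} this is symmetric in the four vectors.
\end{proof}

\begin{rem}\label{rem-rot}
From \eqref{dphi} and \eqref{bh} one gets $q\,\p_\xi b=q\phi''\xi-G(b\xi)-\nabla u\cdot\nabla(b\xi)$. In $\p_\xi(qb^2)$ the terms with $\nabla\xi$ cancel, and $S1=0$ then gives
\[
S\xi=2b\big(\xi\,Gb-G(b\xi)\big).
\]
So the rotation coefficients of the diagonal metric $\eta$ are
\[
\frac{1}{\sqrt{W(s_2)}}\,\frac{\delta\sqrt{W(s_1)}}{\delta u(s_2)}=-\frac{G(s_1,s_2)}{\sqrt{q(s_1)q(s_2)}},\qquad s_1\ne s_2,
\]
where $G(s_1,s_2)$ is the kernel of $G$. By Hopf's lemma they are all positive. Any two canonical coordinates are therefore coupled, and $\M_N$ does not split along a decomposition of $N$.
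\end{rem}

\subsection{The flat metric}

\begin{prop}\label{prop-flat}
For all $k\in\T$ and $\xi\in\A$,
\begin{equation}\label{key}
\D_\xi X_k=\xi\circ X_{k'}.
\end{equation}
The connection $\D$ is flat.
\end{prop}

\begin{proof}
Fix a point $u$ and put $A_k(\xi,\zeta)=\eta(\D_\xi X_k-\xi\circ X_{k'},\zeta)$. This form is symmetric, since $X_k$ is a gradient by \eqref{dth}. Differentiating \eqref{rel} along $X_l$, with the help of \eqref{dOm}, gives
\[
A_k(X_l,X_h)+A_h(X_l,X_k)=0.
\]
So $A_k(X_l,X_h)$ is symmetric in $l,h$ and skew-symmetric in $h,k$, and hence it vanishes.

Every $f\in C_c^\infty(N)$ is the value at $u$ of some $X_h$: take $h=(y-u(s))b(s)f(s)$, for which $\phi_h=h$. Therefore \eqref{key} holds for $\xi\in C_c^\infty(N)$. By the symmetry of $A_k$, the vector $\D_\xi X_k-\xi\circ X_{k'}$ is then orthogonal to $C_c^\infty(N)$ for every $\xi$. This proves \eqref{key}.

Applying \eqref{key} twice, we see that the curvature satisfies
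\[
\mathsf R(\zeta,\xi)X_k=(\D_\zeta\circ)(\xi,X_{k'})-(\D_\xi\circ)(\zeta,X_{k'}),
\]
which is zero by Proposition~\ref{prop-LC}. So the skew-symmetric operator $\mathsf R(\zeta,\xi)$ vanishes on $C_c^\infty(N)$. Its image is then orthogonal to $C_c^\infty(N)$, and $\mathsf R=0$.
\end{proof}

To recover $u$ from $\mu$ we use Baiocchi's transform \cite{Ba}:
\begin{equation}\label{w}
w(s,y)=\int_{u(s)}^y\phi(s,\tilde y)\,d\tilde y\ \hbox{ in } D,\qquad w=0\ \hbox{ outside } D.
\end{equation}
This function is of class $C^1$ on $N\times\R$ and positive in $D$. In $D$ we have $(\bD w)'=\bD\phi=0$. Since $\bn w=0$ on $\Gamma$, the boundary value of the Hessian of $w$ is a multiple of $\nu\otimes\nu$, and its $yy$-entry is $b$. So its trace is $qb$, and
\begin{equation}\label{obst}
\bD w=\mu(s)\,\mathbf 1_{\{w>0\}}.
\end{equation}

\begin{lem}\label{lem-inj}
If $\mu(u_1)=\mu(u_2)$, then $u_1-u_2$ is constant.
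\end{lem}

\begin{proof}
After adding constants we may assume that $\Hh u_i$, taken in the domain of $u_i$, tends to $0$ at infinity for $i=1,2$. Then $(w_1-w_2)'$ is bounded and tends to $0$ at infinity. Choose $y_0$ above both graphs, and let $\ep>0$. It follows that the open set
\[
\{y<y_0,\ w_1-w_2>\ep(y_0-y)\}
\]
is bounded. On this set $w_1>0$, so $\bD(w_1-w_2)\ge0$ by \eqref{obst}. By the maximum principle the set is empty. Hence $w_1\le w_2$, and by symmetry $w_1=w_2$.
\end{proof}

\subsection{The Euler vector field}

\begin{prop}\label{prop-K}
For $\K\in\mathfrak k$, the vector field $K=a+\kappa u-Zu$ satisfies
\[
\mathrm{Lie}_K\circ=\kappa\,\circ,\qquad \mathrm{Lie}_K\eta=(n+2)\kappa\,\eta,\qquad \D\D K=0,\qquad \p_K\theta_h=\theta_{\K h}+n\kappa\,\theta_h.
\]
\end{prop}

\begin{proof}
Let $\sigma_\ep$ be the flow of $Z$. The flow of $K$ is $u\mapsto e^{\kappa\ep}u(\sigma_\ep^{-1}(\cdot))+\mathrm{const}$. It is induced by homotheties of $N\times\R$, which preserve harmonic functions. So it transports $\mu$ and $W$ by $\sigma_\ep$, and this transport multiplies $\tr$ by $e^{n\kappa\ep}$. Tangent vectors are transported by $\sigma_\ep$ and multiplied by $e^{\kappa\ep}$. This proves the first, second and fourth equalities. A flow that rescales $\eta$ preserves the flat connection $\D$, which gives the third.
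\end{proof}

\subsection{Proof of Main Theorem 1}
The axioms (FM1) and (FM2) hold by Propositions~\ref{prop-LC} and \ref{prop-flat}. For $f\in C^\infty_c(N)$ the field $X_f$ is the gradient of $\theta_f=\int f\mu$ by \eqref{dth}, and it is parallel by \eqref{key}. Together with \eqref{etaflat} and Lemma~\ref{lem-inj}, this proves (i). Part (ii) is a case of \eqref{dOm}. Part (iii) is Proposition~\ref{prop-K} for $\K=y\p_y+s\cdot\nabla$. \qed

\section{Proof of Main Theorem 2}

In this section $N$ is closed.

\subsection{The zeros of the vector fields $X_\psi$}
The equation $X_\psi(u)=0$ says that $\phi_\psi$ has zero Cauchy data on $\Gamma$. This is a free boundary problem of obstacle type, and we shall use the following known results about it.

\begin{thm}[\cite{BK,Ca,KN}]\label{thm-reg}
Let $u$ be Lipschitz, and let $g$ be a smooth function near $\Gamma$ with no zeros. Let $w$ be a $C^1$ function near $\Gamma$ that vanishes outside $D$ and satisfies $\bD w=g$ in $D$. Then $u\in C^\infty(N)$ in each of the following cases:
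\begin{itemize}
\item[(a)] $u\in C^1$, and $w|_D$ is of class $C^2$ up to $\Gamma$;
\item[(b)] $g>0$, and $w>0$ in $D$.
\end{itemize}
\end{thm}

Case (a) is the theorem of Kinderlehrer and Nirenberg \cite{KN}. In case (b), $w$ solves an obstacle problem and so is of class $C^{1,1}$ \cite{BK}. The complement of $D$ has positive density at every point of $\Gamma$. By Caffarelli's theorem \cite{Ca}, $\Gamma$ is then of class $C^1$ and $w$ is $C^2$ up to $\Gamma$, so (a) applies.

The map $u\mapsto X_\psi(u)$ loses a derivative. To get around this we pair it with the parallel vector fields $Y_f=(\int f)\,e-X_f$, $f\in C^\infty(N)$. Define
\begin{align}
\mathcal L_u\beta&=G\beta-\dv(\beta\nabla u)+\int\mu\beta,\nonumber\\
\mathcal R_\psi(u)&=G\psi'+\dv\big((\nabla\psi)|_\Gamma\big)+\theta_{\psi'}.\label{Rpsi}
\end{align}

\begin{lem}\label{lem-L}
For $u\in\M_N$ and non-integer $r>2$, the operator $\mathcal L_u:C^r\to C^{r-1}$ is invertible, and
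\begin{equation}\label{RL}
\mathcal R_\psi=\mathcal L_ub_\psi,\qquad \p_\xi\mathcal R_\psi=\mathcal L_u(b_{\psi'}\xi).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{bh} we have $qb_f=-Gf-\nabla u\cdot\nabla f$. Hence
\begin{equation}\label{LY}
\int f\,\mathcal L_u(b\xi)=\eta(\xi,Y_f).
\end{equation}
The operator $G$ is pseudodifferential of order one with positive principal symbol \cite[Chapter 7]{Ta}. So the principal symbol of $\mathcal L_u$ has positive real part, and $\mathcal L_u$ is elliptic of index zero. If $f$ lies in the kernel of the adjoint, then $f$ is smooth and $Y_f=0$. By \eqref{etaflat},
\[
0=\eta(Y_f,Y_f)=\int|\nabla f|^2+|N|\Big(\int f\Big)^2,
\]
so $f=0$. Thus $\mathcal L_u$ is invertible.

By \eqref{rel} we have $\eta(X_\psi,X_f)=\int\big((\nabla\psi)|_\Gamma\cdot\nabla f-f\,G\psi'\big)$. Also $\eta(X_\psi,e)=\p_e\theta_\psi=\theta_{\psi'}$. Therefore $\int f\,\mathcal R_\psi=\eta(X_\psi,Y_f)$. By \eqref{key}, the derivative of this along $\xi$ is $\eta(\xi\circ X_{\psi'},Y_f)$. Comparing with \eqref{LY}, we obtain \eqref{RL}.
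\end{proof}

The next result is a version of Schaeffer's stability theorem \cite{Sc}. Lemma~\ref{lem-L} lets us prove it without the Nash--Moser theorem.

\begin{prop}\label{prop-ift}
Suppose that $X_{\psi_0}(u_0)=0$ and that the function $X_{\psi_0'}(u_0)$ has no zeros on $N$. Then for $\psi\in\T$ near $\psi_0$, the equation $X_\psi(u)=0$ has exactly one solution $u\in\M_N$ in a fixed $C^{5/2}$-neighbourhood of $u_0$. This solution depends smoothly on $\psi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-L}, for smooth $u$ the equation is equivalent to $\mathcal R_\psi(u)=0$. By Lemma~\ref{lem-ell}(b), $(\psi,u)\mapsto\mathcal R_\psi(u)$ is smooth from $\T\times C^r$ to $C^{r-1}$. Each finite order of differentiability involves only finitely many derivatives of $\psi$ on a slab, so $\psi$ can be treated as a Banach space parameter. The second formula in \eqref{RL} extends to $\xi\in C^r$ by approximation in $C^{r'}$, $2<r'<r$. Hence the derivative with respect to $u$ at $(\psi_0,u_0)$ is invertible. The implicit function theorem gives a locally unique solution $u\in C^{5/2}$, and $b_{\psi'}$ has no zeros if $\psi$ is close to $\psi_0$.

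Let us show that this $u$ is smooth. Put $w=\int_u^y\phi_{\psi'}\,d\tilde y$ in $D$ and $w=0$ outside. Then $w|_D$ is $C^2$ up to $\Gamma$, and $\bD w-\bD\psi$ does not depend on $y$ in $D$. As in the proof of \eqref{obst}, on $\Gamma$ we have
\begin{equation}\label{darcy0}
\bD w=qb_{\psi'}=\nu\cdot\bn\psi'-G\psi'=\bD\psi-\dv\big((\nabla\psi)|_\Gamma\big)-G\psi'=\bD\psi.
\end{equation}
In the last step we used that the sum of the first two terms of \eqref{Rpsi} has integral zero while the third is constant, so that both vanish when $\mathcal R_\psi=0$. Thus $\bD w=\bD\psi$ in $D$, and $\bD\psi$ has no zeros on $\Gamma$. By Theorem~\ref{thm-reg}(a), $u$ is smooth.

We may now apply the implicit function theorem at $(\psi,u)$ in every $C^r$. By local uniqueness it gives the same solution, which therefore depends smoothly on $\psi$ as an element of $C^\infty(N)$.
\end{proof}

\subsection{The global flat coordinates}
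To a pair $(t,\tau)$ with $\int\tau=0$ we attach the function
\begin{equation}\label{psitop}
\psi=\tfrac12y^2-ty+\tau(s).
\end{equation}
Then $X_{\psi'}=e$, and
\[
\mathcal R_\psi(u)=\big(1+\Delta\tau-\mu(u)\big)+\Big(\int u\,\mu(u)-t|N|\Big).
\]
So $X_\psi(u)=0$ is equivalent to \eqref{ttau}. By Proposition~\ref{prop-ift} and Lemma~\ref{lem-inj}, the map $u\mapsto(t,\tau)$ is a diffeomorphism onto an open subset of the convex set in Main Theorem 2. To see that the image is also closed we need an a priori estimate. The comparison argument for the gradient is modelled on Alt's treatment of the dam problem \cite{Al}.

\begin{lem}\label{lem-lip}
If $t=0$, then $\|u\|_{C^1}$ is bounded in terms of $N$, $\|\mu\|_{C^1}$ and a positive lower bound for $\mu$.
\end{lem}

\begin{proof}
Let $m=\min\mu\le1$ and $\omega=\max\tau-\min\tau$. Take $w$ from \eqref{w} and $\psi$ from \eqref{psitop}. By \eqref{obst}, $v=\psi-w$ is subharmonic on $N\times\R$ and harmonic in $D$. It is bounded in $D$, because $v'=\Hh u$ decays exponentially when $t=0$.

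Outside $D$ we have $v=\psi\ge\min\tau$, so $v\ge\min\tau$ everywhere. On $\{y=0\}$ we have $v\le\max\tau$, so the same holds for $y\le0$. Therefore
\begin{equation}\label{wb}
w\le\tfrac12y^2+\omega\ \hbox{ everywhere},\qquad w\ge\tfrac12y^2-\omega\ \hbox{ for } y\le0.
\end{equation}
The second inequality gives $u\ge-\sqrt{2\omega}$. Next suppose $0<y_1<u(s_1)$. The function $w-\frac m2(y-y_1)^2$ is subharmonic in $D\cap\{y>0\}$, positive at $(s_1,y_1)$ and nonpositive on $\Gamma$. So it is positive somewhere on $\{y=0\}$, which gives $my_1^2<2\omega$. Thus $|u|\le L:=\sqrt{2\omega/m}$.

By \eqref{obst}, \eqref{wb} and interior estimates, $w$ is bounded in $C^{3/2}$ on every slab. In $D$, by Bochner's formula, the rough Laplacian of $\nabla w$ equals $\nabla\mu+\mathrm{Ric}(\nabla w)$. By Kato's inequality, $\bD|\nabla w|\ge-C_1$ on $D\cap\{y>-L-1\}$. Hence $|\nabla w|+C_1w/m$ is subharmonic on this set. It vanishes on $\Gamma$, and it is bounded by some $C_2$ on $\{y=-L-1\}$, where $-\phi=\Hh u-y\ge1$. By the maximum principle,
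\[
|\nabla w|\le-C_2\,\phi\quad\hbox{on } D\cap\{y>-L-1\}.
\]
Dividing by $u-y$ and letting $y\to u$, we get $b|\nabla u|\le C_2b$. So $|\nabla u|\le C_2$.
\end{proof}

Now suppose that $\mu(u_j)\to\mu>0$ in $C^\infty(N)$. Adding constants, we may assume $t(u_j)=0$. By Lemma~\ref{lem-lip} and its proof, along a subsequence $u_j$ converges uniformly to a Lipschitz function $u$, and $w_j\to w$ locally in $C^1$. Then $w=0$ outside the domain $D$ of $u$, and $\bD w=\mu$ in $D$. In $D$ the function $w'$ is harmonic and nonpositive, and $w'-y$ is bounded. Hence $w'<0$ and $w>0$ in $D$. By Theorem~\ref{thm-reg}(b), $u$ is smooth. Since $w'$ vanishes on $\Gamma$, it equals $\phi$, and \eqref{obst} gives $\mu(u)=\mu$. Any value of $t$ is obtained by adding a constant to $u$. So the image is closed, and it is the whole convex set.

Finally, differentiate $X_\psi(u)=0$ covariantly along a variation $(\dot t,\dot\tau)$. By \eqref{key} and $X_{\psi'}=e$,
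\begin{equation}\label{udot}
\dot u=-X_{\dot\psi}=\dot t\,e-X_{\dot\tau}.
\end{equation}
With \eqref{etaflat} this gives the stated form of $\eta$, and part (i) is proved.

\subsection{The potential function}
Let $F=\frac12\Omega_{\psi,\psi}(u)$, with $\psi$ as in \eqref{psitop} and $u$ the point with coordinates $(t,\tau)$. Let $\p_1,\p_2,\p_3$ be constant vector fields in these coordinates. The functions $\psi_i=\p_i\psi$ do not depend on $(t,\tau)$. Since $X_\psi(u)=0$, the formula \eqref{dOm} shows that the variation of $u$ contributes nothing to the first two derivatives of $F$. So
\[
\p_1F=\Omega_{\psi,\psi_1},\qquad \p_2\p_1F=\Omega_{\psi_2,\psi_1}.
\]
By \eqref{dOm} and \eqref{udot}, $\p_3\p_2\p_1F=c(\p_1u,\p_2u,\p_3u)$. Thus $F$ is a potential, and its Hessian is as stated.

To obtain \eqref{F}, apply \eqref{rel} with $k=\psi$ and $h=\frac16y^3-\frac12ty^2+\tau y$. Since $h'=\psi$ and $\psi'=y-t$, it reads $0=\Omega_{\psi,\psi}+\theta_h-t\int\tau$. So $F=-\frac12\theta_h$, and part (ii) is proved.

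\begin{rem}
Expand $\tau$ in eigenfunctions of $\Delta$, and rescale $t$ and the coefficients to get orthonormal flat coordinates $t_0,t_1,\dots$. The vectors $\xi_i=\p u/\p t_i$ form an orthonormal basis of $L^2(W\,ds)$. By Parseval's identity, the third derivatives of $F$ satisfy
\[
\sum_{m\ge0}F_{ijm}F_{mkl}=\int W\xi_i\xi_j\xi_k\xi_l.
\]
So the WDVV equations hold in their usual form, with absolutely convergent sums.
\end{rem}

\subsection{Recovering the Riemannian manifold}
An isometry clearly induces an isomorphism. Conversely, let $\Psi:\M_N\to\M_{\tilde N}$ be a diffeomorphism preserving $\circ$ and $\eta$. It preserves $e$, so $|N|=|\tilde N|$ by \eqref{etaflat}. It is affine in the flat coordinates. By part (i), it therefore induces a linear bijection $J:C^\infty(N)\to C^\infty(\tilde N)$, with $\tilde\mu=J\mu$, which preserves integrals and maps the positive functions onto the positive functions.

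The map $f\mapsto Jf/J1$ fixes the constants and preserves the supremum norm. By the Banach--Stone theorem it is composition with a homeomorphism. This homeomorphism is a diffeomorphism, since smooth functions correspond to smooth functions. We use it to identify $\tilde N$ with $N$. Then $\tilde\mu\,d\tilde s=\mu\,ds$.

Thus $\Psi$ preserves the functions $\theta_f$ and their gradients $X_f$, for $f\in C^\infty(N)$. By \eqref{etaflat}, the density $|\nabla f|^2ds$ is the same for the two metrics. By \eqref{dOm}, the bilinear form $\tilde\Omega_{f,g}(\Psi(u))-\Omega_{f,g}(u)$ does not depend on $u$. Since $G$ has order one, its second order symbol shows that $p=\Psi(u)-u$ does not depend on $u$.

So $d\Psi$ is the identity, and $\tilde W\,d\tilde s=W\,ds$. By \eqref{muW} this means $\tilde q\,d\tilde s=q\,ds$, that is,
\[
d\tilde s+|\nabla(u+p)|^2ds=ds+|\nabla u|^2ds\qquad\hbox{for all } u.
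\]
Hence $\nabla p=0$ and $d\tilde s=ds$, and the two metrics coincide. This completes the proof of Main Theorem 2. \qed

\section{Proof of Main Theorems 3 and 4}

\subsection{The principal hierarchy}
For $f\in C_c^\infty(N)$ put $\theta_{f,p}=\theta_h$ with $h=fy^p/p!$. Put also $\theta_{e,p}=\theta_h$ with $h=y^{p+1}/(p+1)!$. By \eqref{dth} and \eqref{key}, the functions with $p=0$ are flat, and
\[
\D_\xi\,\mathrm{grad}\,\theta_{\bullet,p+1}=\xi\circ\mathrm{grad}\,\theta_{\bullet,p}.
\]
This is the recursion that defines the principal hierarchy $\p u/\p T=\mathrm{grad}\,\theta_{\bullet,p}\circ u_x$ in \cite{Du96}. Its flows are therefore the stated cases of \eqref{hier}.

By \eqref{dphi}, $\p_T\phi=-\Hh(bu_T)$ and $\p_x\phi_h=-\Hh(b_hu_x)$. These are equal exactly when $u_T=X_hu_x$. In that case Lemma~\ref{lem-had} gives
\[
\p_{T_h}\phi_k=-\Hh\Big(\frac{b_hb_k}{b}u_x\Big),\qquad \p_{T_h}\theta_k=c(X_h,X_k,u_x)=\p_x\Omega_{h,k},
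\]
and both are symmetric in $h,k$. Differentiating once more,
\[
\p_{T_h}\p_{T_k}\theta_l=\p_x\tr(WX_hX_kX_lu_x).
\]
This is symmetric in $h,k$ for every $l\in\T$. The differentials $d\theta_l$ separate tangent vectors, so the flows commute. This proves Main Theorem 3(i).

\subsection{The Hamiltonian structures}
We identify covectors with vectors by means of $\eta$. As in \cite{CDM,MWZ}, the Hamiltonian structures are the Dubrovin--Novikov operators \cite{DN} of flat metrics. A linear family of contravariant metrics is a flat pencil if each is flat where it is invertible and these operators depend linearly on the metric. The argument below is Dubrovin's argument for the intersection form \cite{Du96}, written without coordinates.

\begin{prop}
For $\K\in\mathfrak k$, the contravariant metric $\eta(K\circ\alpha,\beta)$ is flat on the open set where $K$ is invertible in $\A$. Its Dubrovin--Novikov operator is
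\begin{equation}\label{PK}
\mathcal P_{\K}\alpha=K\circ\D_x\alpha+u_x\circ Q\alpha,\qquad Q\alpha=\frac{n+3}{2}\kappa\,\alpha-\D_\alpha K,
\end{equation}
which is linear in $\K$. The Hamiltonian $\int\theta_k\,dx$ generates, by means of $\mathcal P_\K$, the flow \eqref{hier} with
\begin{equation}\label{hk}
h=\K k+\frac{n-1}{2}\kappa\,k.
\end{equation}
\end{prop}

\begin{proof}
Let $M_\xi$ be the operator of multiplication by $\xi$, and let $U=M_K$. By Proposition~\ref{prop-K}, $Q$ is parallel and $Q+Q^*=\kappa$. Using the symmetry of $\D c$, and then $\mathrm{Lie}_K\circ=\kappa\,\circ$, we get
\[
(\D_\xi U)\alpha=(\D_K\circ)(\xi,\alpha)+\D_\xi K\circ\alpha=\kappa\,\xi\circ\alpha+\D_{\xi\circ\alpha}K-\xi\circ\D_\alpha K.
\]
In other words,
\begin{equation}\label{DU}
\D_\xi U=M_\xi Q+Q^*M_\xi.
\end{equation}
Consider the connection $\D_\xi+U^{-1}M_\xi Q$ on covectors. It preserves $\eta(U\alpha,\beta)$ by \eqref{DU}. It is torsion free because $\eta(U^{-1}M_\xi Q\alpha,\zeta)$ is symmetric in $\xi,\zeta$. So it is the Levi-Civita connection, and this gives \eqref{PK}. By \eqref{DU}, its curvature is the skew-symmetrization in $\zeta,\xi$ of
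\[
U^{-1}(\D_\zeta M)_\xi Q-U^{-1}Q^*M_\zeta U^{-1}M_\xi Q.
\]
Both terms are symmetric, so the curvature vanishes.

Now take the gradient of the equality $\eta(K,X_k)=\theta_{\K k}+n\kappa\,\theta_k$ from Proposition~\ref{prop-K}. Since $(\D K)^*=Q+\frac{n+1}2\kappa$, we obtain $K\circ X_{k'}+QX_k=X_h$ with $h$ as in \eqref{hk}. By \eqref{key} this says that $\mathcal P_\K X_k=X_h\circ u_x$.
\end{proof}

For $\K=\p_y+Z$ with $Z$ a Killing field, the equation \eqref{hk} has a solution $k\in\T$ for every $h\in\T$: integrate $h$ along the flow of $\K$, starting from $\{y=0\}$. This proves Main Theorem 3(ii).

\subsection{The dispersionless KP hierarchy}
Let $N=\R$, let $u$ be a Schwartz function, and write $\ld=s+\mathrm iy$. If $h$ is a polynomial that vanishes on $\{y=0\}$, then $h|_\Gamma$ is a Schwartz function. So $\phi_h$ and $X_h$ are defined by \eqref{phiX}, multiplication by $X_h$ preserves the Schwartz class, and \eqref{dphi} holds for Schwartz $\xi$ with the same proof. The flow \eqref{hier} is then a finite sum of flows of the principal hierarchy with polynomial $f$, and it is still equivalent to $\p_T\phi=\p_x\phi_h$.

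Let $z(\ld)$ be holomorphic in $D$ with $\im z=\phi$. By Lemma~\ref{lem-ell}, $dz/d\ld=1+O(|\ld|^{-3/2})$, so we can normalize it by $z=\ld+o(1)$. Along $\Gamma$ it is real, and by \eqref{bh}
\begin{equation}\label{zs}
\frac{d}{ds}\,z(s+\mathrm iu(s))=\mu(s)>0.
\end{equation}
By the argument principle, $z$ maps $D$ conformally onto the lower half-plane. The imaginary part $g$ of the inverse map on $\R$ is a Schwartz function, and the Schwarz formula gives
\begin{equation}\label{lax}
\ld(z)=z+\frac1\pi\int_\R\frac{g(p)\,dp}{z-p}\sim z+\sum_{j\ge1}v_jz^{-j},\qquad v_j=\frac1\pi\int_\R p^{j-1}g(p)\,dp.
\end{equation}

Let $B_k=(\ld^k)_+$ be the polynomial part of $\ld(z)^k$. It has real coefficients, and $\ld^k-B_k$ is bounded. Hence $\phi_h=\im B_k$ for $h=\im\ld^k$. Use the bracket $[A,B]=A_zB_x-B_zA_x$. Passing from derivatives at fixed $\ld$ to derivatives at fixed $z$, we get
\[
\p_T\phi-\p_x\phi_h=-\im\frac{\ld_T-[B_k,\ld]}{\ld_z}.
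\]
The fraction is holomorphic in the lower half-plane. It is $O(z^{-1})$, because $[B_k,\ld]=[B_k-\ld^k,\ld]$. So it vanishes if and only if its imaginary part does. The flow is therefore equivalent to
\[
\frac{\p\ld}{\p T}=[(\ld^k)_+,\ld],
\]
the $k$-th equation of the dispersionless KP hierarchy. This completes the proof of Main Theorem 3. \qed

\begin{rem}
Every real series $z+\sum v_jz^{-j}$ occurs in \eqref{lax}. Indeed, by Borel's lemma there is a real Schwartz function with the required moments. Cutting off its Fourier transform close to the origin keeps the moments and makes $|\ld_z-1|<\frac12$. Then $\ld$ is univalent, and its image is bounded by a Schwartz graph.
\end{rem}

\begin{rem}
The manifold $\M_\R$ answers, in a real form, the question about the dispersionless KP hierarchy raised in \cite{MWZ}. The functions $a(z)=\ld(z)$ and $\hat a(z)=-\overline{\ld(\bar z)}$ are holomorphic on the two sides of the contour $\R$, which now passes through the pole. The unity shifts both by the same constant. On the contour, $a-\hat a=2s(z)$ has no critical points, and by \eqref{zs} the flat coordinates are given by its inverse function. This is the pattern of \cite{CDM,MWZ}, and the charge $-1$ is the value $1-\frac2m$ of \cite{MWZ} at $m=1$.
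\end{rem}

\subsection{The Cauchy problem}
We now prove Main Theorem 4. The equation \eqref{hodo} is a form of Tsarev's generalized hodograph method \cite{Ts}. The construction of $k$ adapts the integration in time used for Hele-Shaw flows in \cite{EJ}.

\emph{The function $k$.} The graphs $\Gamma_x$ of $u^0(x)$ foliate a compact region $\Sigma\subset N\times\R$. For $P=(s,y)\in\Sigma$, let $x(P)$ be the label of the leaf through $P$. Let $V_x$ be the function $\Hh u$ for $u=u^0(x)$. Define
\begin{equation}\label{kdef}
k(P)=x(P)\,y+\int_{x(P)}^{x_1}V_{\tilde x}(P)\,d\tilde x,\qquad P\in\Sigma,
\end{equation}
and extend $k$ smoothly to $N\times\R$.

Fix $x>x_0$. The function $V=\int_x^{x_1}V_{\tilde x}\,d\tilde x$ is bounded and harmonic below $\Gamma_x$. On the part of $\Sigma$ below $\Gamma_x$,
\[
k-xy-V=\int_{x(P)}^{x}\big(V_{\tilde x}(P)-y\big)\,d\tilde x.
\]
The integrand vanishes at $\tilde x=x(P)$, so the integral vanishes to second order on $\Gamma_x$. Hence $\phi_{k-xy}=k-xy-V$, and $X_{k-xy}(u^0(x))=0$. By continuity this holds also at $x=x_0$. Differentiating covariantly in $x$ and using \eqref{key}, we get $X_{k'}\circ u^0_x=e$. So $X_{k'}$ has no zeros.

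\emph{Existence.} By Proposition~\ref{prop-ift} and the compactness of $[x_0,x_1]$, for small $T$ the equation \eqref{hodo} has a unique solution $u(x,T)$ near $u^0(x)$, and it is smooth. Differentiating \eqref{hodo} covariantly gives
\begin{equation}\label{dh}
X_{\psi'}\circ u_x=e,\qquad X_{\psi'}\circ u_{T_j}=X_{h_j}.
\end{equation}
Hence $u_{T_j}=X_{h_j}u_x$. Since $X_\psi=0$, the formula \eqref{dOm} gives $\p_{T_j}\mathcal F=-\Omega_{\psi,h_j}$, and then $\p_{T_i}\p_{T_j}\mathcal F=\Omega_{h_i,h_j}$.

\emph{Uniqueness.} Let $u(x,T)$ be any smooth solution with initial value $u^0$. For small $T$ it is increasing in $x$. So it defines, as above, a region $\Sigma_T$ and a function $k_T$, which we extend smoothly in $T$ and with $k_0=k$. They satisfy
\begin{equation}\label{kT}
X_{k_T}(u(x,T))=x\,e,\qquad X_{k_T'}\circ u_x=e.
\end{equation}
Differentiate the first equality in $T_j$, and use the second together with $u_{T_j}=X_{h_j}u_x$. We find that $g=\p_{T_j}k_T+h_j$ satisfies $X_g(u(x,T))=0$ for all $x$. By \eqref{dphi}, the harmonic extension of $g$ from the graph of $u(x,T)$ then does not depend on $x$. Thus $g$ coincides on $\Sigma_T$ with a function that is bounded and harmonic below the top leaf. Consequently $X_g(v)=0$ for every $v\in\M_N$ whose graph lies in the interior of $\Sigma_T$.

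Now fix $x\in(x_0,x_1)$. If $T$ is small, locally uniformly in $x$, the graph of $v=u(x,T)$ lies in the interior of $\Sigma_{\ep T}$ for all $0\le\ep\le1$. Integrating in $\ep$ and using \eqref{kT}, we obtain
\[
X_{k-\sum T_jh_j}(v)=X_{k_T}(v)=x\,e.
\]
So $v$ solves \eqref{hodo}, and it is the solution found above. This completes the proof of Main Theorem 4. \qed

\begin{rem}
By \eqref{darcy0}, the first equality in \eqref{dh} can be written as
\[
(\bD\psi)|_\Gamma\;u_x=1-G(u)u.
\]
This is Darcy's law for Hele-Shaw flow in a medium of porosity $\bD\psi$, with $x$ as the time. So every monotone solution of the hierarchy is locally a family of such flows. If $u^0$ is an ordinary Hele-Shaw flow, then $\bD k=1$ on $\Sigma$, and the flows with harmonic $h_j$ preserve this condition. In the plane this is the relation between Laplacian growth and the string equation found in \cite{MiWZ,Za}.
\end{rem}

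\section{Concluding remarks}

We have attached a Frobenius manifold to every closed Riemannian manifold and every Euclidean space, and described its flat coordinates, its principal hierarchy and its Hamiltonian structures. For $N=\R$ the hierarchy contains the dispersionless KP hierarchy. For $N=S^1$ the map $(s,y)\mapsto e^{y-\mathrm is}$ turns $\M_N$ into the space of smooth planar domains that are strictly star-shaped about the origin. For $n\ge2$ there is no complex structure behind the construction, which uses only the symmetry of the Laplacian and its invariance under vertical translations.

Several questions are left open. For $N=\R^n$ we have not described the image of the flat coordinates. The Cauchy problem has been solved only for closed $N$, monotone data and short times; since \eqref{hodo} is an obstacle problem, its variational solutions are natural candidates for the continuation past singularities. Finally, the case $N=\R$ has a dispersive deformation, the KP hierarchy, and we do not know whether the hierarchies with $n\ge2$ have one.

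\end{document}
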